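\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}{\widehat\sigma_d}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SVol}{SVol}

\begin{document}

\title[A short proof of Bezdek's bound]{A short proof of Bezdek's lower bound
for the surface area of Voronoi cells via inverting the centers of a unit ball
packing in Euclidean $d$-space for all $d\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sphere packings, Voronoi cells, surface area, inversion}
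\subjclass[2020]{Primary 52C17; Secondary 52A40, 52A38}

\begin{abstract}
Rogers proved in 1958 that a unit ball of a packing in $\E^d$ fills at most the
fraction $\sigma_d$ of its Voronoi cell, where $\sigma_d$ is the simplex bound.
In 2001 K.~Bezdek defined a constant $\hs<\sigma_d$ and proved that for $d\ge8$
every such cell has surface area at least $d\omega_d/\hs$, where $\omega_d$ is
the volume of the unit ball. We give a short, self-contained proof of this
theorem, which also covers $d=6$ and $d=7$. Inverting the centers of the
neighboring balls turns the packing condition into a bound on inner products,
and this bound passes unchanged to every face of the cell that comes closer
than $\sqrt2$ to the center. It yields all the metric information needed. The
rest is a comparison of two integrals in one variable.
\end{abstract}

\maketitle

\section{Introduction}

A unit ball packing in $\E^d$ is a family of (at least two) balls of radius $1$
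whose centers are at mutual distances at least $2$. The Voronoi cell of one of
the balls consists of the points to which its center is a nearest center. The
cells tile the space, so a lower bound for their volumes gives an upper bound
for the density of the packing. For background on the sphere packing problem
see \cite{CS}.

Place unit balls at the vertices of a regular $d$-simplex of edge length $2$,
and let $\sigma_d$ be the fraction of the simplex that they cover. Rogers
\cite{R} showed that every Voronoi cell has volume at least $\omega_d/\sigma_d$,
where $\omega_d$ is the volume of the unit ball. Bezdek \cite{B1} strengthened
this to the lower bound $d\omega_d/\sigma_d$ for the surface area, and in
\cite{B2} he replaced $\sigma_d$ by a smaller constant $\hs$ for all $d\ge8$
(see also \cite{B3}). Better bounds for the density of a whole packing come from
linear programming \cite{KL,CE}, which is sharp in dimensions $8$ and $24$
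\cite{V,CKMRV}. Those results, however, do not concern a single cell. The aim of
this paper is a short proof of the theorem of \cite{B2}.

We first recall the definition of $\hs$. Let $B$ be the unit ball centered at
the origin $\oo$, let $S=\bd B$, and let $\SVol_{d-1}$ denote spherical volume.
For real $a\ge0$ put
\[
 \mu_a=\frac{2a}{a+1},\qquad\text{so that}\qquad
 \mu_n-\mu_a=\frac{2(n-a)}{(n+1)(a+1)} .
\]
The function $a\mapsto\mu_a$ is strictly increasing and strictly concave, with
range $[0,2)$. Take an orthoscheme $\conv\{\oo,w_1,\dots,w_d\}$ with
$\ip{w_i}{w_k}=\mu_i$ for $i\le k$. It is congruent to the simplices of the
barycentric subdivision of the regular simplex above, so $B$ covers the fraction
$\sigma_d$ of it. The triangle $T=\conv\{w_{d-2},w_{d-1},w_d\}$ has a right
angle at $w_{d-1}$, and its angle at $w_{d-2}$ is less than $\pi/4$. Enlarge the
latter angle to $\pi/4$ by attaching to the hypotenuse, in the plane of $T$, a
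circular sector with center $w_{d-2}$ and radius $\|w_d-w_{d-2}\|$. Call the
resulting convex domain $D$, and put
\[
 Q_j=\conv\bigl(\{w_j,\dots,w_{d-3}\}\cup D\bigr)\quad(1\le j\le d-3),
 \qquad Q_{d-2}=D .
\]
Bezdek's constant is the density of $B$ in the wedge $W=\conv(\{\oo\}\cup Q_1)$:
\[
 \hs=\frac{\SVol_{d-1}(W\cap S)}{\Vol_{d-1}(Q_1)}
    =\frac{\Vol_d(W\cap B)}{\Vol_d(W)} .
\]
For $d\ge8$ the following three statements are the results of \cite{B2}.

\begin{theorem}
If $d\ge6$, then every Voronoi cell of a unit ball packing in $\E^d$ has surface
area at least $d\omega_d/\hs$.
\end{theorem}

A cell contains its unit ball, so its volume is at least $1/d$ times its surface
area. This gives the next statement.

\begin{maincorollary}
If $d\ge6$, then every Voronoi cell of a unit ball packing in $\E^d$ has volume
at least $\omega_d/\hs$, and hence the upper density of the packing is at most
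$\hs$.
\end{maincorollary}

\begin{proposition}
We have $\hs<\sigma_d$ for every $d\ge6$.
\end{proposition}

\begin{remark}
We keep Bezdek's plan: reduce to a radial weight on the $2$-dimensional faces,
show that at most four sides of such a face matter, and compare the face with a
truncated square. The simplification lies in three places.
\begin{enumerate}
\item In \cite{B2} the metric properties of the cell have separate proofs, which
use a rigidity lemma for simplices, an extremal problem for inscribed simplices
and a two-variable trigonometric maximization. Here they are all read off from
Lemma~\ref{inherit}.
\item The three types of wedges, their truncations, the limiting densities and
the comparison lemma imported from \cite{B1} are replaced by one recursion.
\item The variational argument for quadrilaterals and the subsequent
monotonicity arguments are replaced by one pointwise inequality.
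\end{enumerate}
No result of the cited papers is used in our proofs.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. Dissecting each face into pyramids
with apex at its point nearest to the center is Rogers' method \cite{R};
Karasev \cite{K} gives a recent account. The substitution proving
\eqref{height} does the work of Bezdek's surface area comparison \cite{B1}, and
Zwierzy\'nski \cite{Z} has used a change of variables in a Gaussian integral for
the same purpose. Finally, regard the open ball of radius $\sqrt2$ as the Klein
model of hyperbolic space. Then the inequalities $\ip{p_i}{p_k}\le2$ of
Lemma~\ref{inherit} say that the cell is an acute-angled polyhedron, and their
passage to faces is a Euclidean version of the classical fact that faces of
acute-angled polyhedra are acute-angled; see Andreev \cite{A} and Vinberg
\cite{Vi} for that theory. We have not seen this fact applied to the present
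problem.
\end{remark}

Section~1 contains the geometry of the cell. Section~2 reduces the problem to
the $2$-dimensional faces, and Section~3 treats those faces. The Theorem and the
Proposition are deduced in Sections~4 and~5.

\section{Metric properties of Voronoi cells that are inherited by their faces}

Throughout, $d\ge6$. An unbounded cell has infinite surface area, so we fix a
bounded cell $P$, which is then a polytope, and assume that its ball is $B$. We
count $P$ among its own faces. A \emph{facet} of a face $F$ is a face of $F$ of
dimension $\dim F-1$.

\begin{lemma}\label{inherit}
Let $F$ be a face of $P$ containing a point of norm less than $\sqrt2$. Then
there is a finite family of points $p_i\in\aff F$ such that
\[
 F=\{x\in\aff F:\ \ip{x}{p_i}\le2\text{ for all }i\},\qquad
 \|p_i\|\le2,\qquad \ip{p_i}{p_k}\le2\quad(i\ne k).
\]
\end{lemma}

\begin{proof}
We use induction on the codimension. The cell $P$ is defined by the inequalities
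$\ip{x}{c_i}\le\|c_i\|^2/2$ for finitely many centers $c_i\ne\oo$. Let
$p_i=4c_i/\|c_i\|^2$ be the inverse of $c_i$ in the sphere $2S$. The
inequalities become $\ip{x}{p_i}\le2$, and $\|c_i\|\ge2$ gives $\|p_i\|\le2$.
For $i\ne k$, the condition $\|c_i-c_k\|\ge2$ gives
\[
 8\ip{c_i}{c_k}\le4\|c_i\|^2+4\|c_k\|^2-16
 =\|c_i\|^2\|c_k\|^2-(\|c_i\|^2-4)(\|c_k\|^2-4)\le\|c_i\|^2\|c_k\|^2,
\]
that is, $\ip{p_i}{p_k}\le2$.

Now suppose that the claim holds for $F$, and let $G$ be a facet of $F$
containing a point of norm less than $\sqrt2$. For one of the points, say $p_0$,
we have $\aff G=\{x\in\aff F:\ip{x}{p_0}=2\}$, and the Cauchy--Schwarz
inequality shows that $\|p_0\|^2>2$. Thus
$\ip{p_i}{p_0}\le2<\ip{p_0}{p_0}$ for $i\ne0$, and the segment $p_ip_0$ meets
$\aff G$ in a point
\[
 q_i=\lambda_ip_i+(1-\lambda_i)p_0,\qquad 0<\lambda_i\le1 .
\]
Clearly $\|q_i\|\le2$. For $x\in\aff G$ we have
\[
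 \ip{x}{q_i}-2=\lambda_i\bigl(\ip{x}{p_i}-2\bigr),
\]
so the inequalities $\ip{x}{q_i}\le2$ define $G$ in $\aff G$. If $k\ne i,0$,
then $\ip{q_k}{p_i}\le2$, because $q_k$ lies between $p_k$ and $p_0$. Taking
$x=q_k$ in the last display gives $\ip{q_k}{q_i}\le2$.
\end{proof}

Parts (1) and (2) of the next lemma correspond to Lemmas 2 and 1 of \cite{B2}.
Part (3) is what shortens the count of sides.

\begin{lemma}\label{metric}
Let $b$ be the point of a face $F$ of $P$ nearest to $\oo$, and suppose that
$\|b\|^2=\mu_a<2$. Let $G_i$ be the facets of $F$, let $u_i$ be their outer unit
normals in $\aff F$, and let $t_i$ be the distance from $b$ to $\aff G_i$. Then
\begin{enumerate}
\item $b$ is the orthogonal projection of $\oo$ onto $\aff F$;
\item $t_i^2\ge\mu_{a+1}-\mu_a$;
\item $\ip{u_i}{u_k}\le t_it_k/(2-\mu_a)$ for $i\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the points $p_i$ of Lemma~\ref{inherit}. The projection $b'$ of $\oo$ onto
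$\aff F$ satisfies $\ip{b'}{p_i}=\|b'\|^2<2$ for all $i$. So $b'\in F$, which
proves (1). Consequently
\[
 \ip{x}{y}=\mu_a+\ip{x-b}{y-b}\qquad(x,y\in\aff F).
\]
Put $\varepsilon=2-\mu_a=2/(a+1)$, and number the points so that $p_i$ defines
$G_i$. Its inequality reads $\ip{x-b}{p_i-b}\le\varepsilon$, whence
$p_i-b=\varepsilon u_i/t_i$. The conditions $\|p_i\|^2\le4$ and
$\ip{p_i}{p_k}\le2$ now become
\[
 \frac{\varepsilon^2}{t_i^2}\le2+\varepsilon
 \qquad\text{and}\qquad
 \frac{\varepsilon^2\ip{u_i}{u_k}}{t_it_k}\le\varepsilon .
\]
These are (2) and (3), since
$\varepsilon^2/(2+\varepsilon)=2/((a+1)(a+2))=\mu_{a+1}-\mu_a$.
\end{proof}

The first consequence is Rogers' inequality \cite{R}.

\begin{corollary}\label{rogers}
Every point $x$ of a face of $P$ of codimension $j$ satisfies
$\|x\|^2\ge\mu_j$.
\end{corollary}

\begin{proof}
This is clear for $j=0$. Suppose that it holds for a face $F$ of codimension
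$j$, and let $x$ lie in a facet $G_i$ of $F$. If $\|x\|^2\ge2$, then
$\|x\|^2\ge\mu_{j+1}$. Otherwise Lemma~\ref{metric} applies to $F$ with
$a\ge j$, and $\|x\|^2\ge\mu_a+t_i^2\ge\mu_{a+1}\ge\mu_{j+1}$.
\end{proof}

The second is Lemma 4 of \cite{B2}, now for all $d\ge6$.

\begin{corollary}\label{four}
If the face $F$ in Lemma~\ref{metric} is $2$-dimensional, then at most four of
its sides satisfy $t_i^2<\mu_d-\mu_a$.
\end{corollary}

\begin{proof}
We have $a\ge d-2$ by Corollary~\ref{rogers}. So for two such sides
\[
 \ip{u_i}{u_k}<\frac{\mu_d-\mu_a}{2-\mu_a}=\frac{d-a}{d+1}
 \le\frac{2}{d+1}\le\frac27<\cos\frac{2\pi}5 .
\]
But among five unit vectors in a plane, two make an angle of at most $2\pi/5$.
\end{proof}

\section{The integral representation of the surface density and the reduction
to $2$-dimensional faces}

For a compact convex set $C$ of dimension $k\ge1$ and a function $\phi$ of one
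variable, write
\[
 M(\phi,C)=\frac1{\Vol_k(C)}\int_C\phi(\|x\|^2)\,dx .
\]
Suppose that $k=d-1$ and that $\aff C$ is at distance $h>0$ from $\oo$. The
\emph{surface density} $\widehat\delta(C)$ is the spherical volume of the radial
projection of $C$ onto $S$, divided by $\Vol_{d-1}(C)$. This projection has
Jacobian $h\|x\|^{-d}$, so
\begin{equation}\label{density}
 \widehat\delta(C)=h\,M(f_1,C),\qquad\text{where } f_1(s)=s^{-d/2}.
\end{equation}
If $C$ is a $k$-dimensional pyramid with apex $b$ and base $G$, then slicing
parallel to $G$ gives
\begin{equation}\label{pyramid}
 M(\phi,C)=\frac{k}{\Vol_{k-1}(G)}\int_G\int_0^1
 \phi\bigl(\|(1-y)b+yz\|^2\bigr)\,y^{k-1}\,dy\,dz ,
\end{equation}
and here
\begin{equation}\label{norm}
 \|(1-y)b+yz\|^2=(1-y^2)\|b\|^2+y^2\|z\|^2+2y(1-y)\ip{z-b}{b}.
\end{equation}
Accordingly, for $s>0$ we define
\[
 f_{j+1}(s)=(d-j)\int_0^1f_j\bigl((1-y^2)\mu_j+y^2s\bigr)\,y^{d-j-1}\,dy
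 \qquad(1\le j\le d-3),
\]
and we put $f=f_{d-2}$. By induction, \emph{every $f_j$ is convex and strictly
decreasing}.

\begin{lemma}\label{model}
We have $\hs=M(f,D)$ and $\sigma_d=M(f,T)$.
\end{lemma}

\begin{proof}
Since $\aff Q_1$ is at distance $1$ from $\oo$, formula \eqref{density} gives
$\hs=M(f_1,Q_1)$. For $j\le d-3$ the set $Q_j$ is a $(d-j)$-dimensional pyramid
with apex $w_j$ and base $Q_{j+1}$, and $\ip{z-w_j}{w_j}=0$ for $z\in Q_{j+1}$.
Hence $M(f_j,Q_j)=M(f_{j+1},Q_{j+1})$ by \eqref{pyramid} and \eqref{norm}. This
proves the first formula. Replacing $D$ by $T$ proves the second.
\end{proof}

\begin{lemma}\label{descent}
For every facet $F$ of $P$ there is a $2$-dimensional face $F'$ of $P$ with
$\widehat\delta(F)\le M(f,F')$.
\end{lemma}

\begin{proof}
Let $F$ be any face of codimension $j$, where $1\le j\le d-3$. Let $b$ be its
point nearest to $\oo$, and put $r=\|b\|$. The pyramids with apex $b$ over the
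facets of $F$ not containing $b$ tile $F$. So on one of them, with base $G$ say,
the mean value of $f_j(\|x\|^2)$ is at least $M(f_j,F)$. By the choice of $b$ we
have $\ip{z-b}{b}\ge0$ for $z\in F$. As $f_j$ decreases, \eqref{pyramid} and
\eqref{norm} give
\[
 M(f_j,F)\le M(g,G),\qquad\text{where }
 g(s)=(d-j)\int_0^1f_j\bigl((1-y^2)r^2+y^2s\bigr)\,y^{d-j-1}\,dy .
\]
By Corollary~\ref{rogers} we have $r^2\ge\mu_j$, so $g\le f_{j+1}$ and
\begin{equation}\label{step}
 M(f_j,F)\le M(f_{j+1},G).
\end{equation}

For $j=1$ we must also absorb the factor $h\le r$ in \eqref{density}. Put
$N=1+(r^2-1)v^2\ge1$ and substitute $y=rv/\sqrt N$, $0\le v\le1$. Then
$dy=rN^{-3/2}\,dv$ and $(1-y^2)r^2+y^2s=r^2(1-v^2+v^2s)/N$. Therefore
\begin{equation}\label{height}
 r\,g(s)=(d-1)\int_0^1\frac{v^{d-2}}{(1-v^2+v^2s)^{d/2}}\,
 \frac{dv}{\sqrt N}\le f_2(s),
\end{equation}
and so $\widehat\delta(F)\le r\,M(g,G)\le M(f_2,G)$. Starting from $G$, apply
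\eqref{step} for $j=2,\dots,d-3$.
\end{proof}

\section{Maximum mean value over a $2$-dimensional face}

Let $C$ be a $2$-dimensional compact convex set, and let $b$ be the orthogonal
projection of $\oo$ onto its plane. For $s>\|b\|^2$ the points $x$ of this plane
with $\|x\|^2=s$ form a circle centered at $b$. Let $\theta_C(s)$ be the angular
measure of the part of this circle lying in $C$, and put $\theta_C(s)=0$ for
$s\le\|b\|^2$. In polar coordinates,
\begin{equation}\label{polar}
 \int_C\phi(\|x\|^2)\,dx=\frac12\int_0^\infty\phi(s)\,\theta_C(s)\,ds .
\end{equation}

In the plane of $T$, take the square with center $w_{d-2}$ that has $w_{d-1}$ as
the midpoint of a side. Let $K$ be its intersection with the concentric disc of
radius $\|w_d-w_{d-2}\|$. The symmetry axes of the square cut $K$ into eight
copies of $D$, so $M(f,K)=\hs$ by Lemma~\ref{model}. The corners of the square
lie outside the disc, and hence
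\begin{equation}\label{thetaK}
 \theta_K(s)=
 \begin{cases}
  2\pi,&\mu_{d-2}<s\le\mu_{d-1},\\[2pt]
  2\pi-8\arccos\sqrt{\dfrac{\mu_{d-1}-\mu_{d-2}}{s-\mu_{d-2}}},
       &\mu_{d-1}<s\le\mu_d,\\[8pt]
  0,&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lemma}\label{plane}
Every $2$-dimensional face $F$ of $P$ satisfies $M(f,F)\le\hs$.
\end{lemma}

\begin{proof}
Since $\theta_K$ is nonincreasing on $(\mu_{d-2},\mu_d]$, the mean value
$\bar s$ of $\|x\|^2$ over $K$ satisfies
$\bar s\le(\mu_{d-2}+\mu_d)/2\le\mu_{d-1}$. By Jensen's inequality,
$\hs=M(f,K)\ge f(\bar s)\ge f(\mu_{d-1})$. So the decreasing function
$\psi=f-\hs$ satisfies
\[
 \psi(s)\le0\quad\text{for } s\ge\mu_{d-1},\qquad\text{and}\qquad
 \int_0^\infty\psi(s)\,\theta_K(s)\,ds=0 .
\]

Let $b$ be the point of $F$ nearest to $\oo$. If $\psi(\|b\|^2)\le0$, then
$f(\|x\|^2)\le\hs$ on all of $F$ and we are done. So assume that
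$\psi(\|b\|^2)>0$. Then $\|b\|^2=\mu_a$ with $d-2\le a<d-1$, by
Corollary~\ref{rogers}, and Lemma~\ref{metric} applies. By \eqref{polar} it
suffices to check that
\[
 \psi(s)\,\theta_F(s)\le\psi(s)\,\theta_K(s)\qquad\text{for all } s>0 .
\]

If $s\le\mu_a$, then $\psi(s)>0$ and $\theta_F(s)=0$. If $s>\mu_d$, then
$\psi(s)\le0$ and $\theta_K(s)=0$. If $\mu_a<s\le\mu_{d-1}$, then
$s-\mu_a\le\mu_{a+1}-\mu_a\le t_i^2$ for every side of $F$, and so
$\theta_F(s)=2\pi=\theta_K(s)$.

In the remaining case $s=\mu_n$ with $d-1<n\le d$, and $\psi(s)\le0$. The circle
has radius $\rho=\sqrt{\mu_n-\mu_a}$. By Corollary~\ref{four}, at most four
sides of $F$ have $t_i<\rho$. The line of each such side cuts off an arc of
angle $2\arccos(t_i/\rho)$, and the rest of the circle lies in $F$. By
Lemma~\ref{metric}(2),
\[
 \frac{t_i^2}{\rho^2}\ge\frac{\mu_{a+1}-\mu_a}{\mu_n-\mu_a}
 =\frac{n+1}{(a+2)(n-a)}\ge\frac{n+1}{d(n-d+2)}
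 =\frac{\mu_{d-1}-\mu_{d-2}}{s-\mu_{d-2}} .
\]
The second inequality holds because $(a+2)(n-a)$ decreases in $a$ for
$a\ge(n-2)/2$, and $a\ge d-2\ge(n-2)/2$. Comparing with \eqref{thetaK}, we get
$\theta_F(s)\ge\theta_K(s)$, as required.
\end{proof}

\section{Proof of the Theorem}

By Lemmas \ref{descent} and \ref{plane}, every facet $F$ of $P$ has
$\widehat\delta(F)\le\hs$. The radial projections of the facets tile $S$, so
\[
 d\omega_d=\sum_F\widehat\delta(F)\Vol_{d-1}(F)\le\hs\,\Vol_{d-1}(\bd P).
\]
This proves the Theorem. \qed

\begin{remark}
The argument also gives the stronger statement of \cite[Remark 1]{B2}, in which
the cell is intersected with $\overline B=\sqrt{\mu_d}\,B$. After adding distant
balls we may assume that $P$ is bounded. Replace each face $F$ meeting the
interior of $\overline B$ by $F\cap\overline B$. In Lemma~\ref{plane} this only
makes $\theta_F$ vanish for $s>\mu_d$. In Lemma~\ref{descent} there is one more
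tile, the union of the segments from $b$ to the curved part of the boundary, and
on it the mean value of $f_j(\|x\|^2)$ is at most $g(\mu_d)$. This is harmless,
since the recursion and the proof of Lemma~\ref{plane} give
$f_2(\mu_d)\le\dots\le f_{d-2}(\mu_d)\le\hs$. Lastly, the spherical part of
$\bd(P\cap\overline B)$ has surface density $\mu_d^{(1-d)/2}$, which is at most
$f_2(\mu_d)$ by \eqref{height} with $r^2=s=\mu_d$.
\end{remark}

\section{Proof of the Proposition}

Use polar coordinates centered at $w_{d-2}$. Along each ray, the area element
distributes $\|x\|^2$ uniformly over an interval $[\mu_{d-2},s_1]$. We have
$s_1=\mu_d$ for the rays of the sector attached to $T$, and $s_1<\mu_d$ for the
rays of $T$ other than its hypotenuse. As $f$ is strictly decreasing, the mean
value of $f(\|x\|^2)$ over the sector is smaller than that over $T$. The sector
has positive area, so Lemma~\ref{model} gives
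\[
 \hs=M(f,D)<M(f,T)=\sigma_d .
\]
This proves the Proposition. \qed

\end{document}
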